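\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bff}{{\bf f}}
\newcommand{\Prob}{{\rm Prob}}
\begin{document}

\title{Voronoi-Delaunay counting of soft modes in a model glass of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Voronoi-Delaunay description of a soft sphere glass is joined to an exact counting of its energy minima. The pair potentials carry a random part, which may be arbitrarily weak. A Delaunay edge is called soft if the normal modes below a frequency $\omega$ account for a fixed share of its stretching. We consider minima which cannot lower their energy by displacements up to $\delta$ over barriers below $E$. The fraction of soft edges of bounded anharmonicity is proved to be at most a constant times $\omega^4\min\{1,\omega+\omega^2/\delta+\omega^3/\sqrt E\}$. The same function, multiplied by the fraction of edges with bounded static response, gives a lower bound. The constants do not depend on the number of atoms, and the interaction of the soft modes with each other and with the sound waves is fully included. The result contains the $\omega^4$ density of quasi-localized modes, gives $\omega^3$ for unselected minima, and predicts intermediate $\omega^5$ and $\omega^6$ ranges. It carries over to the shape changes of the Delaunay simplices and bounds the low frequency weight of the tetragonality matrix from below.
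\end{abstract}

\maketitle

\section{Introduction}

A glass has more low frequency vibrations than its sound velocities account for. The soft potential model\cite{KKI,IKP,BGGS} attributes the excess to groups of atoms moving in a quartic potential with random coefficients. It gives a density of states $Z(\omega)\propto\omega^4$. Gurarie and Chalker\cite{GC} separated two steps in this argument. The minima of a random function of one variable have $Z\propto\omega^3$. The demand that there be no deeper minimum nearby supplies a further factor $\omega$. They stressed that the restriction to one coordinate is a serious limitation, and expected the result to extend to modes with a finite localization length. The soft modes of a glass, however, mix with the sound waves and interact over long distances.\cite{GPS}

Quasi-localized modes were found in simulations of the soft sphere glass (SSG).\cite{LS} Luchnikov, Medvedev, Naberukhin and Schober\cite{LMNS} related them to the shapes of the Delaunay simplices in samples of 500 atoms. They introduced a dynamic matrix for the tetragonality and saw its expectation value turn upwards for the softest vibrations. For one such mode they showed that the active atoms are held by their surroundings between two more perfect arrangements. The tetragonality matrix had no localized low frequency modes of its own, and the correlation did not suffice to predict those of the glass.

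Later simulations established the $\omega^4$ law,\cite{LDB,MSI} the instability of the core of a soft mode\cite{SMWI} and the importance of internal stresses.\cite{LB18} Soft spots can now be located from the response to a pinched pair of atoms, even in samples where the normal modes are hybridized.\cite{RBL,RKL} Other exponents have been reported for small, rapidly quenched samples\cite{LB17} and for samples selected for their stability.\cite{Xu} On the theoretical side there are scaling arguments\cite{GPS,Ji} and mean field models.\cite{BLRUZ,SLB} A recent study finds that even in the glassy phase of the mean field model a complete derivation of the $\omega^4$ law is still missing.\cite{PLD} We know of no proof, even of an upper bound, for interacting particles in three dimensions which is uniform in the size of the system.

In the present paper we give such a proof for an SSG with a weak random contribution to the pair potentials. First we describe softness by a quantity attached to the Delaunay edges which is insensitive to hybridization. Next we group the energy minima into families of identical geometry, on which the counting can be done exactly. This gives upper and lower bounds with the same frequency dependence for every degree of stability of the glass. It also shows when the picture of Ref.~\onlinecite{LMNS} is the typical one. Finally we transfer the bounds to the shapes of the simplices. The two factors known from the single oscillator\cite{IKP,GC} reappear in the proof. What is new is their exact validity in the $N$-atom problem, and the crossover law between them.

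\section{The soft sphere glass}

We take $N\ge343$ atoms at unit density in a periodic cube. The atomic mass and the length and energy parameters of the SSG are set to one. The potential energy is
\begin{equation}
U(\bR)=\sum_b\theta(r_b)\left[r_b^{-6}+p_b(r_b)\right],
\end{equation}
where $b=(m,n)$ runs over the pairs of atoms and $r_b$ is their distance. The cutoff $0\le\theta\le1$ is a fixed piecewise polynomial with six continuous derivatives. It equals 1 for $r\le5/2$ and 0 for $r\ge3$. Each $p_b$ is a random polynomial of degree at most four. Its size is measured by $\|p_b\|=\max_{0\le r\le3}|p_b(r)|$.

A {\it minimum} is an equilibrium configuration $\bR$ whose dynamic matrix $D$ is positive apart from the three translations. Configurations differing by a translation are identified. We denote the frequencies and normalized eigenvectors of the remaining modes by $\omega_k$ and $\be_k$.

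During cooling a glass escapes from minima which are too shallow. We describe this by an amplitude $0<\delta\le1/4$ and an energy $0\le E\le\infty$. The {\it cage} of $\bR$ consists of all configurations $\bR+\bu$ with $|\bu^m-\bu^n|\le\delta$ for all atoms $m,n$. We call $\bR$ {\it stable} if no continuous path in the cage leads from $\bR$ to a lower energy while keeping $U-U(\bR)<E$. Any number of atoms may take part in the motion. For $E=0$ every minimum is stable. For $E=\infty$ a stable minimum is the lowest point of its cage.

The ensemble average of a quantity $X$ is
\begin{equation}
\langle X\rangle=\frac1{\cal N}\int dp\sum_{\bR\ {\rm stable}}\Psi(p,\bR)\,X(p,\bR).
\label{ens}
\end{equation}
Here $dp$ is the Lebesgue measure for the coefficients of all $p_b$, and $0<{\cal N}<\infty$ is the normalization. We need only one property of the weight $\Psi\ge0$. If $p$ and $p'$ differ in a single pair $b$, then
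\begin{equation}
\Psi(p',\bR)\le e^{\|p_b'-p_b\|/\Delta}\,\Psi(p,\bR).
\label{lip}
\end{equation}
The constant $\Delta>0$ measures the disorder and may be as small as one likes. An example is the Boltzmann weight of inherent structures\cite{SW} at a fictive temperature $1/\beta$,
\begin{equation}
\Psi=\Phi(\bR)\exp\Big[-\beta U(\bR)-\sum_b\|p_b\|/2\Delta\Big],\qquad 0\le\beta\Delta<1/2 .
\end{equation}
One may also replace $U(\bR)$ by the full anharmonic free energy of the cage. The bounded factor $\Phi\ge0$ is arbitrary and can be used to exclude crystals. This weight has a finite integral, because $U\ge-\sum_b\|p_b\|$ and the number of isolated solutions in a semi-algebraic family of equations is bounded independently of the parameters.\cite{BCR} In Eq.~(\ref{ens}) the $p_b$ are sampled together with the structure and are then frozen, as are the diameters in swap simulations.\cite{NBC}

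We treat dense packings only. Accordingly $\Psi$ is taken to vanish unless the Delaunay tessellation of $\bR$ is nondegenerate and all its edges have lengths between $1/2$ and $2$. An atom is always joined to its nearest neighbor by an edge. All distances are therefore at least $1/2$, and the number of neighbors within any fixed range is bounded.

\section{Voronoi-Delaunay description of local softness}

The Delaunay simplices (DS) are the tetrahedra of atoms whose circumspheres contain no further atom. Their edges join atoms with adjacent Voronoi polyhedra. Take an edge $b$ of equilibrium length $l$. We write $y=r_b-l$ for its elongation and $\bff$ for the $3N$-dimensional gradient of $y$ at $\bR$. Then $|\bff|^2=2$, and $|y|\le\delta$ in the cage. The {\it soft weight} of the edge is
\begin{equation}
W_b(\omega)=\sum_{\omega_k\le\omega}(\bff\cdot\be_k)^2 .
\end{equation}
It is unchanged by any orthogonal mixing of the modes below $\omega$. Debye waves alone would give $W_b\propto\omega^5$ on every edge. A quasi-localized mode gives a finite contribution on the edges of its core, however low its frequency. We therefore fix a number $w>0$ and call the edge {\it soft} if $W_b(\omega)\ge w$.

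Let $\bz_\omega$ minimize $\bz(D+\omega^2)\bz$ among the displacements with $\bff\cdot\bz=1$ and fixed center of mass. The minimal value is $1/[\bff(D+\omega^2)^{-1}\bff]$. For $\omega=0$ this displacement is the static response to a force dipole.\cite{RBL} It defines the {\it stiffness} and the {\it effective mass} of the edge,
\begin{equation}
\kappa=\bz_0D\bz_0=\frac1{\bff D^{-1}\bff},\qquad M=|\bz_0|^2=\kappa^2\,\bff D^{-2}\bff .
\end{equation}
Split the sum $1/\kappa=\sum_k(\bff\cdot\be_k)^2/\omega_k^2$ at $\omega$ and apply the Schwarz inequality to the lower part. This gives $W_b/\omega^2\le1/\kappa\le\sqrt{W_bM}/\kappa+2/\omega^2$, and hence
\begin{align}
W_b(\omega)\ge w\ &\Longrightarrow\ \kappa\le\omega^2/w,\label{imp1}\\
\kappa\le\omega^2/4\ &\Longrightarrow\ W_b(\omega)\ge1/(4M).\label{imp2}
\end{align}

Shifting the atoms along the unit vector $\hat\bz=\bz_\omega/|\bz_\omega|$ gives the soft potential $V(x)=U(\bR+x\hat\bz)-U(\bR)$. For $|x|\le\delta/2$ the atoms stay in the cage. We define the {\it anharmonicity} by
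\begin{equation}
A_b(\omega)=\max_{|x|\le\delta/2}|V''''(x)|/24 .
\end{equation}
In the cage all distances are at least $1/4$. Therefore $A_b$ is at most a constant times $\sum(1+\|p_{mn}\|)|\hat\bz^m-\hat\bz^n|^4$, summed over the pairs closer than $13/4$. Since $\hat\bz$ is normalized, $\sum|\hat\bz^m-\hat\bz^n|^4$ is bounded independently of $N$. A large anharmonicity can thus occur only if the mode sits on pairs with a large random potential.

For the lower bound we need one more notion. Given $\Lambda\ge1$, we call an edge {\it regular} if

(i) $\|p_b\|$, $\kappa$, $M$ and $A_b(\omega)$, for $0<\omega\le1$, do not exceed $\Lambda$, and

(ii) there is a number $\tau$ with $|\tau|\le\Lambda$ such that $\bR$ is stable for the energy
\begin{equation}
U_0=U-\kappa y^2/2-\tau y^3/6+\Lambda y^4 .
\label{U0}
\end{equation}

A regular edge need not be soft. It merely has a bounded static response. For $E=0$ condition (ii) is empty. For $E=\infty$ it says that stretching the edge by $y$ costs at least $\kappa y^2/2+\tau y^3/6-\Lambda y^4$.

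In a given sample every edge is regular for large $\Lambda$, unless the stability is borderline. To be precise, suppose that for some $E'>E$, or for $E'=E=\infty$, $\bR$ is the only lowest point of the compact part of the cage accessible with a rise of at most $E'$. Minimize $U$ near $\bR$ at fixed $y$. By the implicit function theorem the result is a smooth function of $y$, with curvature $\kappa$ at $y=0$. Take its third derivative there as $\tau$. For large $\Lambda$ one then has $U_0\ge U_0(\bR)$ in a fixed neighborhood of $\bR$. Moreover $U_0\ge U-O(1/\Lambda)$ everywhere. A path with $U_0-U_0(\bR)<E$ therefore remains in the accessible part and finds no lower point there.

\section{Soft vibrations and stability of the local structure}

We can now state the main result. Probabilities refer to Eq.~(\ref{ens}) conditioned on the geometry $\bR$, with $b$ any Delaunay edge of $\bR$. The bounds may afterwards be summed over edges and averaged over geometries. Put
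\begin{equation}
F(\omega)=\omega^4\min\left\{1,\ \omega+\frac{\omega^2}{\delta}+\frac{\omega^3}{\sqrt E}\right\},
\label{F}
\end{equation}
with $F=\omega^4$ for $E=0$.

\medskip
\noindent{\bf Theorem.} {\it Let $0<\omega\le1$.

(a) For all $w,\Lambda'>0$,
\begin{align}
\Prob\{W_b(\omega)\ge w\}&\le8\,\omega^4/(w\Delta)^2,\label{up0}\\
\Prob\{W_b(\omega)\ge w,\ A_b(\omega)\le\Lambda'\}&\le C\,F(\omega),\label{up}
\end{align}
where $C$ depends only on $\Delta$, $w$ and $\Lambda'$.

(b) Let $\Lambda\ge1$ and $w\le1/(4\Lambda)$, and let $\phi$ be the probability that $b$ is regular. There are $\Lambda'$ and $c>0$, depending only on $\Lambda$ and $\Delta$, such that
\begin{equation}
\Prob\{W_b(\omega)\ge w,\ A_b(\omega)\le\Lambda'\}\ge c\,\phi\,F(\omega).
\label{low}
\end{equation}
In particular the constants are independent of $N$, $\delta$, $E$ and the geometry.}
\medskip

\subsection{Families of minima with the same geometry}

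An arbitrary change of one pair potential displaces all atoms and can trigger distant rearrangements. We avoid this by using changes which exert no force:
\begin{equation}
p_b(r)\to p_b(r)+P(r-l),\qquad P(y)=ty^2/2+sy^3/6+qy^4 .
\label{shift}
\end{equation}
In the cage $\theta(r_b)=1$, so that $U\to U+P(y)$ there. The configuration $\bR$ remains in equilibrium, and $D\to D+t\,\bff\bff^T$. The added term vanishes for $\bff\cdot\bz=0$ and is the constant $t$ for $\bff\cdot\bz=1$. It follows that $\bR$ remains a minimum exactly if $t>-\kappa$, that $\kappa\to\kappa+t$, and that all $\bz_\omega$ and $M$ are unchanged.

We say that the points $(p,\bR)$ connected by Eq.~(\ref{shift}) form a {\it family}. Its members are labelled by $\kappa>0$, by $a_3=p_b'''(l)$ and by the coefficient $a_4$ of $r^4$ in $p_b$. Equation~(\ref{shift}) translates these labels by $(t,s,q)$.

\medskip
\noindent{\bf Lemma 1.} {\it For minima with $1/2\le r_b\le2$, the measure $\int dp\sum_{\bR}$ is the product of a measure on the set of families and $\kappa\,d\kappa\,da_3\,da_4$.}
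\medskip

{\it Proof.} Call the measure $\mu$. By the implicit function theorem a minimum is locally a smooth function of $p$. Thus $p$ serves as a local coordinate, in which $\mu$ is Lebesgue measure. A variation $\delta p_b$ exerts the force $-\delta p_b'(l)\bff$ and changes the length of the edge by
\begin{equation}
\delta l=-\delta p_b'(l)/\kappa .
\label{dl}
\end{equation}
For fixed $P$ the map (\ref{shift}) is one-to-one and leaves the other pairs unchanged. Its derivative with respect to $p_b$ is $\delta p_b\mapsto\delta p_b-P'(r-l)\,\delta l$, the identity plus a matrix of rank one. Its determinant is one plus the value of Eq.~(\ref{dl}) for $\delta p_b=-P'(r-l)$, that is,
\begin{equation}
1+P''(0)/\kappa=(\kappa+t)/\kappa .
\end{equation}
Hence $\mu/\kappa$ is invariant under the map.

Each family has exactly one member with $(\kappa,a_3,a_4)=(1,0,0)$. The set of minima is therefore the product of the set of families and the half space $\kappa>0$. For any measurable, relatively compact set of families, $\mu/\kappa$ induces on the half space a locally finite measure which is invariant under all translations that stay inside it. Such a measure is a multiple of Lebesgue measure. The multiple defines the measure on the families. $\square$
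\medskip

The factor $\kappa$ is what remains of the determinant in the Kac-Rice formula.\cite{AW} For one coordinate it is the Jacobian of Refs.~\onlinecite{IKP,GC}. Averaging over a local perturbation with all else fixed is a device from the theory of Anderson localization.\cite{Wegner}

By Lemma 1 the weight of a set of members of a family is the integral of $\Psi\,\kappa\,d\kappa\,da_3\,da_4$ over its stable part. As $\bR$ is constant on a family, it is enough to prove the theorem for each family separately. The stable part depends on the whole sample and is not known explicitly. The following property is all we need.

\medskip
\noindent{\bf Lemma 2.} {\it Let $\bR$ be stable for an energy $U_1$, and let $P(0)=0$. Then $\bR$ is stable for $U_2=U_1+P(y)$ if $P\ge0$ for $|y|\le\delta$. It is also stable if, for some $y_1>0$, $P\ge0$ for $|y|\le y_1$ and $P(\pm y_1)\ge E$.}
\medskip

{\it Proof.} Measure both energies from their values at $\bR$, and follow a path in the cage with $U_2<E$. As long as $P(y)$ has been nonnegative we have $U_1<E$. Stability then gives $U_1\ge0$, and so $U_2\ge P(y)\ge0$. In the first case this covers the whole path. In the second case it shows that the path cannot reach $|y|=y_1$, so again it covers the whole path. $\square$

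\subsection{Upper bound}

Put $\lambda=\omega^2/w$. By Eq.~(\ref{imp1}) a soft edge has $\kappa\le\lambda$. Since $|r-l|\le5/2$ for $0\le r\le3$, we have $\|ty^2/2\|\le4t$ for $t\ge0$, and $\|ty^2/2+sy^3/6\|\le6t$ for $|s|\le t$.

First fix $a_3$ and $a_4$. Let $\Psi_*$ be the supremum of $\Psi$ over the stable members with $\kappa\le\lambda$, if there are any. Their weight is at most $\Psi_*\lambda^2/2$. By Lemma 2 each of them stays stable when $\kappa$ is increased by any $t>0$. By Eq.~(\ref{lip}) the weight of all stable members is thus at least
\begin{equation}
\Psi_*\int_0^\infty t\,e^{-4t/\Delta}dt=\Psi_*\Delta^2/16 .
\end{equation}
The ratio is at most $8\lambda^2/\Delta^2$, which proves Eq.~(\ref{up0}).

For Eq.~(\ref{up}) we may now assume $E>0$. We use the direction $\bz_\omega$ because, unlike $\bz_0$, it has a bounded norm on every soft edge. Indeed $\bff(D+\omega^2)^{-1}\bff\ge w/2\omega^2$, so that
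\begin{equation}
\bz_\omega D\bz_\omega+\omega^2|\bz_\omega|^2\le2\omega^2/w .
\end{equation}
Also $\bff\cdot\bz_\omega=1$ implies $|\bz_\omega|^2\ge1/2$. Therefore
\begin{equation}
\alpha\equiv\bff\cdot\hat\bz\ge\sqrt{w/2},\qquad V''(0)\le k\equiv4\omega^2/w .
\end{equation}
Let $g=V'''(0)$. If $A_b\le\Lambda'$, Taylor's formula gives $V(x)\le kx^2/2+gx^3/6+\Lambda'x^4$ for $|x|\le\delta/2$. We claim that stability requires
\begin{equation}
|g|\le\Gamma\equiv\max\left\{\sqrt{72\Lambda'k},\ \frac{12k}{\delta},\ 6\sqrt{\frac{k^3}{E}}\right\}.
\label{Gamma}
\end{equation}
Suppose $|g|>\Gamma$, and move in the direction $gx<0$ up to $|x|=x_1=6k/|g|$. The second entry of $\Gamma$ gives $x_1<\delta/2$. The first gives $\Lambda'x_1^2<k/2$. With the third, $V\le kx_1^2<E$ along the way. At the end point $V\le x_1^2(k/2-k+\Lambda'x_1^2)<0$. This contradicts stability.

Now fix only $a_4$. Let $S$ be the set of stable members with $W_b\ge w$ and $A_b\le\Lambda'$, and let $\Psi_*$ be the supremum of $\Psi$ on $S$. The vector $\hat\bz$ is common to the family. At fixed $\kappa$, a change of $a_3$ by $s$ changes $g$ by $s\alpha^3$. By Eq.~(\ref{Gamma}) each section of $S$ at fixed $\kappa$ lies in an interval of length $2\Gamma/\alpha^3$. The weight of $S$ is thus at most $\Psi_*\lambda^2\Gamma/\alpha^3$.

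On the other hand, $ty^2/2+sy^3/6\ge0$ in the cage whenever $|s|\le t$. By Lemma 2 every point of $S$ is the tip of a wedge of stable members. The weight of all stable members is therefore at least
\begin{equation}
\Psi_*\int_0^\infty t\cdot2t\,e^{-6t/\Delta}dt=\Psi_*\Delta^3/54 .
\end{equation}
Dividing, we obtain
\begin{equation}
\Prob\{W_b\ge w,\ A_b\le\Lambda'\}\le\frac{54}{\Delta^3}\left(\frac2w\right)^{3/2}\frac{\omega^4}{w^2}\,\Gamma .
\label{upG}
\end{equation}
The three entries of $\Gamma$ are proportional to $\omega$, $\omega^2/\delta$ and $\omega^3/\sqrt E$. Together with Eq.~(\ref{up0}) this proves part (a).

\subsection{Lower bound}

A family without stable regular members contributes nothing to $\phi$. In any other family choose one such member. Denote its weight by $\Psi_*$ and let $U_0$ be its energy (\ref{U0}). In the cage the energies of all members can be written as
\begin{equation}
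U=U_0+P(y),\qquad P(y)=y^2\left(\kappa/2+\xi y/6+\eta y^2\right).
\end{equation}
Here $\kappa$ is the stiffness of the member, and $\xi,\eta$ differ from $a_3,a_4$ by constants. With $\kappa_1=\omega^2/8$ consider the box
\begin{equation}
\kappa_1\le\kappa\le2\kappa_1,\qquad1\le\eta\le2,\qquad|\xi|\le\Gamma_1,
\end{equation}
where
\begin{equation}
\Gamma_1=\min\left\{1,\ \max\left(\sqrt{72\kappa_1},\ \frac{3\kappa_1}{\delta},\ \sqrt{\frac{2\kappa_1^3}{3E}}\right)\right\}.
\end{equation}

All members in the box are stable. For $E=0$ there is nothing to show. For $E>0$ one of three cases occurs, and Lemma 2 applies to each. If $\xi^2\le72\kappa$, the quadratic factor of $P$ has no sign change and $P\ge0$. If $|\xi|\le3\kappa/\delta$, then $P\ge0$ for $|y|\le\delta$. If $0<\xi^2\le2\kappa^3/3E$, put $y_1=2\kappa/|\xi|$. Then $P\ge\kappa y^2/6$ for $|y|\le y_1$, and so $P(\pm y_1)\ge2\kappa^3/3\xi^2\ge E$.

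The members in the box are also soft. They share the mass $M\le\Lambda$ and have $\kappa\le\omega^2/4$, so Eq.~(\ref{imp2}) gives $W_b\ge w$. Their $p_b$ differs from that of the chosen member by at most $C_1\Lambda$ in norm. Here and below the $C_i$ are numerical constants. Since $\hat\bz$ is common to the family, $A_b\le C_2\Lambda\equiv\Lambda'$ throughout the box. By Eq.~(\ref{lip}) the weight of the box is at least
\begin{equation}
2\kappa_1^2\,\Gamma_1\,\Psi_*e^{-C_1\Lambda/\Delta}.
\end{equation}

Every regular member has $\kappa\le\Lambda$, and its $p_b$ lies within $2\Lambda$ of the chosen one. All norms on the polynomials are equivalent, so the labels of these members fill a volume of at most $C_3\Lambda^3$. Their weight is at most $C_3\Lambda^4\Psi_*e^{2\Lambda/\Delta}$. Finally, $\kappa_1^2\Gamma_1$ is at least a numerical constant times $F(\omega)$. In each family the weight of the box is thus at least $cF(\omega)$ times that of the regular members. Integration over the families proves part (b).

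\subsection{Consequences}

Equation~(\ref{F}) describes a cumulative number. The corresponding exponent of a density of states is smaller by one. For every $E>0$ the lowest frequencies have $F\propto\omega^5$, which is the $\omega^4$ law.

If only very shallow minima have been removed, this law does not join directly onto the $\omega^3$ law of unselected minima. The two are separated by a steeper range, listed in Table~\ref{tab}. Its exponent shows whether the selection is limited by barrier height or by amplitude. The barrier term reflects the known scaling $k^3/g^2$ of the barrier of a cubic potential.\cite{GL} We have not found this crossover in the literature.

\begin{table}
\caption{Frequency ranges of Eq.~(\ref{F}), up to constant factors.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
selection & range & $F(\omega)$ & density exponent\\ \hline
none, $E=0$ & all $\omega$ & $\omega^4$ & 3\\
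barrier, $E\ll1$, $\delta=1/4$ & $\omega<E^{1/4}$ & $\omega^5$ & 4\\
 & $E^{1/4}<\omega<E^{1/6}$ & $\omega^7/\sqrt E$ & 6\\
 & $\omega>E^{1/6}$ & $\omega^4$ & 3\\
amplitude, $E=\infty$, $\delta\ll1$ & $\omega<\delta$ & $\omega^5$ & 4\\
 & $\delta<\omega<\delta^{1/2}$ & $\omega^6/\delta$ & 5\\
 & $\omega>\delta^{1/2}$ & $\omega^4$ & 3\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $E=0$ there is also a lower bound which does not involve regularity. By Lemma 1 and Eq.~(\ref{lip}) the stiffness has a probability density $\kappa h(\kappa)$ with $|\ln h(\kappa)-\ln h(\kappa')|\le4|\kappa-\kappa'|/\Delta$. Hence, for any $0<\lambda\le K$,
\begin{equation}
\Prob\{\kappa\le\lambda\}\ge(\lambda/K)^2e^{-4K/\Delta}\,\Prob\{\kappa\le K\}.
\end{equation}
Moving only one atom $m$ of the edge shows that $\kappa\le{\rm tr}\,D^{mm}$. Thus $K$ can be taken of the order of the squared Einstein frequency. The modes above $\omega$ contribute at most $2/\omega^2$ to $1/\kappa$. If $\kappa\le\omega^2/4$, those below $\omega$ contribute at least $2/\omega^2$. For $\omega^2\le4K$ it follows that
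\begin{equation}
\Big\langle\sum_{\omega_k\le\omega}\frac{(\bff\cdot\be_k)^2}{\omega_k^2}\Big\rangle\ge\frac{\omega^2}{8K^2}\,e^{-4K/\Delta}\,\Prob\{\kappa\le K\}.
\end{equation}
Debye waves and an $\omega^4$ density of quasi-localized modes would both give only $O(\omega^3)$. In this model a Boltzmann weighting of all minima therefore cannot produce the $\omega^4$ law. A selection against finite displacements is needed.

The proof also tells us when the soft mode shown in Ref.~\onlinecite{LMNS} is representative. In that example the atoms are balanced between two arrangements, and the total potential is flat on both sides. For $E>0$, Eq.~(\ref{Gamma}) shows that every soft edge of bounded anharmonicity has this flatness: its cubic coefficient is $O(\omega)$ as $\omega\to0$. Such a scaling has been seen numerically for nonlinear modes.\cite{KRL} For $E=0$, the estimate leading to Eq.~(\ref{upG}) shows that soft edges with $|g|\le{\rm const}\cdot\omega$ have probability $O(\omega^5)$. By Eq.~(\ref{low}) they form a fraction $O(\omega/\phi)$ of all soft edges. The balanced situation is thus the rule in a stabilized glass and the exception among unselected minima.

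\section{Correlation between shape change and vibration}

So far we have looked at single edges. We now pass to the shapes of the DS. The tetragonality\cite{MN,LMNS} of a simplex with edges $l_1,\dots,l_6$ and mean edge $\bar l$ is $T=\sum_{i<j}(l_i-l_j)^2/15\bar l^2$. To treat all DS alike we evaluate $T$ for the ratios of the displaced to the equilibrium edge lengths. To second order in the displacement this gives, for the simplex $d$,
\begin{equation}
\bu{\cal T}_d\bu=\frac1{15}\sum_{i<j}(\gamma_i-\gamma_j)^2,\qquad\gamma_i=\bff_i\cdot\bu/l_i .
\end{equation}
We put ${\cal T}=\sum_d{\cal T}_d$. For regular tetrahedra the terms agree, up to normalization, with those of the tetragonality matrix of Ref.~\onlinecite{LMNS}. For other DS they measure the change of shape relative to the actual shape. The soft weight of a simplex is
\begin{equation}
Y_d(\omega)=\sum_{\omega_k\le\omega}\be_k{\cal T}_d\be_k .
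\end{equation}

Soft edges and soft simplices accompany each other. In one direction, $\sum_{i<j}(\gamma_i-\gamma_j)^2\le6\sum_i\gamma_i^2$ and $l_i\ge1/2$ give $Y_d\le10\max_iW_i$. Every DS with $Y_d\ge10w$ therefore has a soft edge.

For the converse we must exclude a pure dilation. Let $b$ be soft, and let $\be$ be the normalized projection of $\bff$ on the modes below $\omega$. For this displacement $\gamma_b\ge\sqrt w/2$. The sum of $\gamma^2$ over all edges is at most $8n_c$, where $n_c$ bounds the number of edges at an atom. Hence at most $n_0=128n_c/w$ edges have $\gamma>\sqrt w/4$. Assume that the sample has more than $n_0$ edges.

Any two edges can be joined by a chain of edges in which successive ones share a DS. Take a shortest chain from $b$ to an edge with $\gamma\le\sqrt w/4$. It has at most $n_0$ steps, so in one step $\gamma$ changes by at least $\sqrt w/4n_0$. The simplex $d$ of this step satisfies
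\begin{equation}
Y_d(\omega)\ge\be{\cal T}_d\be\ge w'\equiv\frac{w}{240\,n_0^2}.
\label{wprime}
\end{equation}
It lies within a distance $2n_0$ of $b$, so a given DS arises from only a bounded number of edges. In every such sample we therefore have
\begin{equation}
c'\,\#\{d:Y_d\ge10w\}\le\#\{b:W_b\ge w\}\le C'\,\#\{d:Y_d\ge w'\},
\end{equation}
with positive constants depending only on $w$. Both parts of the theorem thus carry over to the simplices, with the anharmonicity taken at the associated edge.

In particular, summing over the DS and using Eq.~(\ref{low}), we find
\begin{equation}
\frac1N\Big\langle\sum_{\omega_k\le\omega}\be_k{\cal T}\be_k\Big\rangle\ge c''\,\bar\phi\,F(\omega).
\label{Tlow}
\end{equation}
Here $\bar\phi$ is the mean number of regular edges per atom, and $c''>0$ depends only on $\Lambda$ and $\Delta$. For comparison, a normalized plane wave of wave number $Q$ has $|\gamma|\le Q\sqrt{2/N}$ and hence $\be{\cal T}\be=O(Q^2)$. Debye waves would contribute $O(\omega^5)$ to the left side. For unselected minima Eq.~(\ref{Tlow}) is larger than this by a factor of order $\bar\phi/\omega$. In the $\omega^4$ range it has the same power, but is carried by rare simplices of finite weight. If a single mode makes an edge soft, as can happen in a small sample, Eq.~(\ref{wprime}) shows that its expectation value is at least $w'$, however low its frequency. This behavior corresponds to the upturn observed in Ref.~\onlinecite{LMNS}.

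The matrix ${\cal T}$ itself cannot have such modes. Each ${\cal T}_d$ has rank at most five and obeys $0\le{\cal T}_d\le{\cal T}$. If $\Pi$ projects on the eigenvectors of ${\cal T}$ with eigenvalues up to $\lambda$, then
\begin{equation}
{\rm tr}\,(\Pi{\cal T}_d\Pi)\le5\,\|\Pi{\cal T}\Pi\|\le5\lambda .
\end{equation}
No simplex reaches the weight $w'$ for $\lambda<w'/5$, whatever the geometry. The same argument applies to any structure matrix built from nonnegative contributions of the single DS. This agrees with the absence of localized low frequency tetragonality modes in Ref.~\onlinecite{LMNS}, and with the gap found when internal stresses are reduced.\cite{LB18}

\section{Conclusion}

We have turned the observed correlation between soft modes and simplex shape into a counting law for a model glass of any size. The fraction of soft Delaunay edges of bounded anharmonicity lies between $c\phi F(\omega)$ and $CF(\omega)$, and the soft simplices follow the edges. The frequency dependence is fixed by the stability of the minima, while the geometry affects only the prefactor. Unselected minima give the density exponent 3. Any finite protection against rearrangement changes it to 4 at the lowest frequencies. Weak protection produces an intermediate range with exponent 5 or 6. This could be tested by sorting simulated soft spots according to their barriers.

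The result has three limits. First, the random part of the potential must be present. The constants deteriorate as $\Delta\to0$, and the strictly one-component SSG is not covered. Secondly, the glass is described by the ensemble (\ref{ens}). We have not shown that a given cooling procedure produces weights obeying Eq.~(\ref{lip}). Thirdly, the upper bounds need no assumption on the response of the sample, but the lower bound (\ref{low}) contains the fraction $\phi$ of regular edges. We expect $\phi$ to stay finite for $N\to\infty$ away from a macroscopic instability, but have not proved this.

\end{document}
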